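\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rema}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{H^\infty}
\newcommand{\inni}{\mathfrak{I}^{*}}
\newcommand{\cni}{CN^{*}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Paths from inner functions to\\ Carleson--Newman Blaschke products:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Nicolau and Su\'arez proved that, inside the set of bounded analytic functions whose boundary
values stay away from zero, any inner function is joined by a path to a Carleson--Newman
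Blaschke product times an invertible function. We give a short proof of this theorem, based on
a dyadic stopping time and Carleson's interpolation theorem. It needs no Carleson contours,
harmonic measure or BMO, and it keeps the absolute bound on the number of segments of the path.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: primary 30H05, secondary 30J05, 30J10.
Key words: inner functions, interpolating sequences, stopping time, connected components.}}

\section{Introduction}

We write $\Hi$ for the algebra of bounded analytic functions on the unit disk $\D$, with the
supremum norm, and $(\Hi)^{-1}$ for its invertible group. A function $u\in\Hi$ is inner when
$|u|=1$ almost everywhere on $\partial\D$. The basic examples are the Blaschke products, among
which we count the unimodular constants. By Frostman's theorem they are uniformly dense in the
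set of inner functions \cite[II.6]{gar}. Following \cite{ns}, we denote by $\inni$ the set of
products $uh$ with $u$ inner and $h\in(\Hi)^{-1}$. These are the functions of $\Hi$ whose modulus
is essentially bounded away from zero on $\partial\D$.

A Blaschke product is interpolating if its zeros are simple and every bounded sequence of values
is taken at them by some function of $\Hi$. A finite product of interpolating Blaschke products
is called a Carleson--Newman Blaschke product, or CNBP. The products $bh$, with $b$ a CNBP and
$h\in(\Hi)^{-1}$, form the set $\cni$. A well known question of Garnett and Jones
\cite[X.5]{gar} is whether Frostman's theorem holds with interpolating Blaschke products.
Nikolskii \cite{nik} asked for less.

\begin{problem}\label{prob}
Given an inner function $u$, can one find $f\in\cni$ with $\|u-f\|_\infty<1$?
\end{problem}

As far as we know, both questions are unsolved. For such an $f$, the segment from $u$ to $f$
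would lie in $\inni$. The main theorem of Nicolau and Su\'arez \cite[Thm.~3.7]{ns} says that there
is always a path in $\inni$ from $u$ to an element of $\cni$. They also observed that the path
can be taken to be a polygonal with a universally bounded number of segments. Our purpose is to
give a simpler proof of both statements (Theorem~\ref{main} and Remark~\ref{count}).

The argument in \cite{ns}, which is the only one we know of, first factors a Blaschke product
into two that are almost unimodular on a sequence of circles. The zeros are then swept by
harmonic measure onto a Carleson contour, and the resulting measure is discretized to obtain a
CNBP. One has to show that this CNBP is small on the contour, and that the logarithm of the
quotient of the two products is a Cauchy integral belonging to BMO. The Fefferman--Stein
decomposition then gives a path in $L^\infty$, which is lifted to $\Hi$ by duality.

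None of these steps appears below, and the deepest result we use is Carleson's interpolation
theorem. Given a Blaschke product $B$, we split off some of its zeros, $B=b_0w$, and follow the
route
\[
B=b_0w\ \longrightarrow\ b_1w\,h\ \longrightarrow\ (b_1w-ab_2)\,h .
\]
Here $h$ is invertible, $0<a<1$ is an absolute constant, and $b_1,b_2$ are CNBPs. The zeros of
$b_2$ mark the dyadic squares where the density of the zeros of $B$ becomes large, and those of
$b_1$ mark the squares where it drops again. The first arrow moves each zero of $b_0$ to a zero of
$b_1$ through a region where $w$ is small. The second arrow is a segment. Its endpoint is in
$\cni$ because, away from a sparse family of squares, the difference between the densities of
$b_1w$ and $b_2$ omits an interval of values. This prevents $b_1w/b_2$ from staying near $a$ on
large hyperbolic disks.

Several ingredients come from earlier work. Stopping times with two thresholds go back to
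Carleson's corona construction \cite{cor}, and one of them also lies behind the contour of
\cite{ns}. Garnett and Nicolau \cite{gn} added zeros along the boundaries of stopping regions so
that a Frostman shift becomes a CNBP, and the function $b_1w-ab_2$ is a variant of their idea.
Sliding each zero of a sequence to the position of the next one is a device of Nestoridis
\cite{nes}; see also \cite{xh}. The relation between near constancy of an inner function and the
density of its zeros is in the spirit of Bishop \cite{bis} and of Mortini and Nicolau \cite{mn}.

Section 2 fixes the notation and proves three lemmas on Blaschke products, all essentially known.
The stopping time and the proof of the theorem are in Section 3.

\section{Densities and Carleson--Newman Blaschke products}

We write $f\sim g$ if $f$ and $g$ are joined by a polygonal contained in $\inni$. Such a polygonal
can be multiplied by any fixed element of $\inni$. Hence $f_1\sim g_1$ and $f_2\sim g_2$ imply
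$f_1f_2\sim g_1g_2$, and the numbers of segments add. All our segments come from the following
observation:
\begin{equation}\label{seg}
v \text{ inner},\quad f\in\Hi,\quad \|v-f\|_\infty<1
\quad\Longrightarrow\quad v\sim f \text{ by one segment}.
\end{equation}

The notions introduced so far are conformally invariant, and we shall work in the upper
half-plane $\HH$. The pseudohyperbolic and hyperbolic distances are $\rho(z,p)=|z-p|/|z-\bar p|$
and $\beta=\log\frac{1+\rho}{1-\rho}$. They satisfy $\rho\le\beta$ and
\begin{equation}\label{rho}
1-\rho(z,p)^2=\frac{4\Im z\,\Im p}{|z-\bar p|^2}=\frac1{\cosh^2(\beta(z,p)/2)} .
\end{equation}
Let $v$ be inner and let $Z(v)$ be its zeros, counted with multiplicity. By the canonical
factorization there are a positive singular measure $\sigma$ on $\R$ and a constant $\kappa\ge0$
such that
\[
\log\frac1{|v(z)|}=\sum_{p\in Z(v)}\log\frac1{\rho(z,p)}
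+\int_\R\frac{2\Im z}{|z-t|^2}\,d\sigma(t)+\kappa\Im z .
\]
Put
\[
\mu_v=\sigma+\sum_{p\in Z(v)}(\Im p)\,\delta_p,\qquad
U_v(z)=\int\frac{2\Im z}{|z-\bar p|^2}\,d\mu_v(p).
\]
The inequalities $1-s\le\log(1/s)\le(1-s)/s$, with $s=\rho(z,p)^2$, give
\begin{equation}\label{pot}
U_v(z)\le\log\frac1{|v(z)|}\le\frac{U_v(z)}{\rho(z,Z(v))^2},
\end{equation}
where the upper bound is asserted only for Blaschke products, and $\rho(z,\emptyset)=1$.

All intervals below are dyadic, that is, of the form $I=[j2^{-n},(j+1)2^{-n})$ with
$j,n\in\mathbb Z$. The two halves of $I$ are its children, and $\subset$ allows equality. Let
$\tau_I(z)=2^{-n}(j+z)$, which is an automorphism of $\HH$ taking $[0,1)$ onto $I$. Define
\[
Q(I)=I\times[0,|I|],\qquad D_v(I)=\frac{\mu_v(Q(I))}{|I|},\qquad \|\mu_v\|_c=\sup_I D_v(I).
\]
Integrating only over $Q(I)$ we obtain
\begin{equation}\label{low}
\log\frac1{|v(\tau_I(z))|}\ \ge\ U_v(\tau_I(z))\ \ge\ \frac{2\Im z}{(|z|+2)^2}\,D_v(I),
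\qquad z\in\HH .
\end{equation}

We use two classical facts about a Blaschke product $b$.
\begin{enumerate}
\item[(A)] $\sup_\HH U_b$ and $\|\mu_b\|_c$ are comparable, with absolute constants
\cite[VI, Lemma 3.3]{gar}.
\item[(B)] (Carleson \cite{int}; see \cite[VII, Thm.~1.1]{gar}.) The product $b$ is interpolating
if and only if, for some $\eta,C>0$, its zeros are at mutual hyperbolic distances at least $\eta$
and $\|\mu_b\|_c\le C$. In that case, values of modulus at most $1$ can be interpolated on $Z(b)$
by a function of norm at most $M=M(\eta,C)$.
\end{enumerate}
If $b$ is as in (B) and $f\in\Hi$, we can interpolate the values of $f$ on $Z(b)$, subtract the
result from $f$ and divide by $b$. This gives $g\in\Hi$ with
\begin{equation}\label{div}
\|f-bg\|_\infty\le M\sup_{Z(b)}|f| .
\end{equation}

If we only know that $\|\mu_b\|_c\le C$, then by (A) and \eqref{rho} a closed hyperbolic disk of
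radius $R$ contains at most $n(C,R)$ zeros of $b$. Distributing the zeros one at a time, we can
split $Z(b)$ into $n(C,R)$ sequences, in each of which the mutual distances exceed $R$. In
particular, $b$ is a CNBP if and only if $\|\mu_b\|_c<\infty$.

Apart from the count of segments, our first lemma is contained in \cite[Cor.~2.8]{ns}, whose proof
uses BMO. Here it follows from \eqref{div} and the familiar two-sided approximation criterion for
invertibility (cf.\ \cite{nik}).

\begin{lemma}\label{move}
Let $b$ and $b^*$ be Blaschke products with zeros $\{z_k\}$ and $\{z_k^*\}$. Suppose that
$\|\mu_b\|_c\le C$ and that $\beta(z_k,z_k^*)\le R$ for all $k$. Then $b\sim b^*h$ for some
$h\in(\Hi)^{-1}$, with a number of segments bounded in terms of $C$ and $R$.
\end{lemma}

\begin{proof}
Factoring $b$ and $b^*$ into $n(C,2R+1)$ corresponding factors, we may assume that
$\beta(z_j,z_k)>2R+1$ for $j\ne k$. Let $z_k(t)$, $0\le t\le1$, run at constant speed along the
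geodesic from $z_k$ to $z_k^*$. For fixed $t$ these points are at mutual distances at least $1$.
By \eqref{rho} they are the zeros of a Blaschke product $b_t$ with $U_{b_t}\le e^RU_b$, which we
take to be $b$ for $t=0$ and $b^*$ for $t=1$. By (A) and (B), \eqref{div} holds for every $b_t$
with a constant $M$ that depends only on $C$ and $R$.

Suppose that $R|t-s|\le 1/(3M)$. Then $|b_t(z_k(s))|\le\rho(z_k(s),z_k(t))\le1/(3M)$, and the same
holds with $s$ and $t$ interchanged. So there are $g_1,g_2\in\Hi$ with
\[
\|b_t-b_sg_1\|_\infty\le\tfrac13,\qquad \|b_s-b_tg_2\|_\infty\le\tfrac13 .
\]
Since $\|g_1\|_\infty\le\frac43$, we get
$\|1-g_1g_2\|_\infty=\|b_t-b_tg_1g_2\|_\infty\le\frac13+\frac49<1$. Thus $g_1$ is invertible, and
$b_t\sim b_sg_1$ by \eqref{seg}. At most $3MR+1$ such steps lead from $t=0$ to $t=1$.
\end{proof}

From now on, convergence of functions means uniform convergence on compact subsets of $\HH$. The
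next lemma is a form of a well known criterion (cf.\ \cite[Thm.~2.2]{mn}).

\begin{lemma}\label{zero}
An inner function $v$ fails to be a CNBP if and only if $v\circ\tau_{I_n}\to0$ for some sequence
of intervals $I_n$.
\end{lemma}

\begin{proof}
Suppose that there is no such sequence. Letting $|I_n|\to\infty$ we see that $\kappa=0$, and
\eqref{low} shows that $\|\mu_v\|_c<\infty$. Then the singular measure $\sigma$ is also absolutely
continuous, so $\sigma=0$ and $v$ is a CNBP.

Conversely, if $v$ is a CNBP, hyperbolic disks of radius $2$ contain a bounded number of its
zeros. Hence there is $\eta>0$ such that every hyperbolic disk of radius $1$ contains a point $z$
with $\rho(z,Z(v))\ge\eta$. By \eqref{pot} and (A), $|v(z)|$ is bounded below by a positive
constant independent of the disk. Therefore $v\circ\tau_{I_n}$ cannot tend to $0$.
\end{proof}

\begin{lemma}\label{const}
Let $v$ be a Blaschke product and suppose that $v\circ\tau_{I_n}$ tends to a constant $c\ne0$.
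Then for every $s>0$,
\[
\lim_{n\to\infty}\frac{\mu_v\big(I_n\times[0,s|I_n|]\big)}{|I_n|}=\frac1{2\pi}\log\frac1{|c|}.
\]
\end{lemma}

\begin{proof}
Let $v_n=v\circ\tau_{I_n}$. The quotient in the statement equals $\mu_{v_n}(X)$, where
$X=[0,1)\times[0,s]$. The zeros of $v_n$ leave every compact subset of $\HH$, so \eqref{pot} gives
$U_{v_n}(z)\to\log(1/|c|)$ for each $z\in\HH$.

The measures $d\nu_n(p)=|i-\bar p|^{-2}d\mu_{v_n}(p)$ on the compact space
$\HH\cup\R\cup\{\infty\}$ have bounded masses $U_{v_n}(i)/2$. Any weak-$*$ cluster point $\nu$ is
carried by $\R\cup\{\infty\}$. Testing against the continuous function
$p\mapsto2\Im z\,|i-\bar p|^2/|z-\bar p|^2$, we get
\[
2\nu(\{\infty\})\Im z+\int_\R\frac{2\Im z}{|z-t|^2}\,(1+t^2)\,d\nu(t)=\log\frac1{|c|},
\qquad z\in\HH .
\]
By the uniqueness of the Poisson representation of a nonnegative harmonic function,
$\nu(\{\infty\})=0$ and $(1+t^2)\,d\nu(t)=\frac1{2\pi}\log(1/|c|)\,dt$. So the whole sequence
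$\nu_n$ tends to this measure. The function $|i-\bar p|^2\chi_X(p)$ is bounded and continuous
outside a $\nu$-null set. Hence its $\nu_n$-integral, which is $\mu_{v_n}(X)$, tends to its
$\nu$-integral.
\end{proof}

\section{Joining an inner function to $\cni$}

The following stopping time selects the zeros to be moved, their routes, and the zeros of $b_1$
and $b_2$.

\begin{lemma}\label{stop}
Let $B$ be a Blaschke product with $\mu_B(\HH)<\infty$, and let $K>0$. There are families of
intervals $\cA$ and $\cE$, and for each $E\in\cE$ a zero $p_E\in Q(E)$ of $B$, such that the chains
\[
\cC(E)=\{I\subset E:\ p_E\in Q(I)\},\qquad E\in\cE,
\]
and their union $\cC$ have the following properties.
\begin{enumerate}
\item[{\rm(1)}] No interval belongs to two chains, and $D_B(I)>K$ for all $I\in\cC$.
\item[{\rm(2)}] $\sum_{J\in\cC,\,J\subset I}|J|\le10\,|I|$ for every interval $I$.
\item[{\rm(3)}] For every interval $I$, the number
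\[
S(I)=\frac1{|I|}\Big(\sum_{E\in\cE,\,E\subset I}|E|-\sum_{A\in\cA,\,A\subset I}|A|\Big)
\]
is a nonnegative integer. If $I\notin\cA\cup\cC$ and $D_B(I)>2K$, then $S(I)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $I$ heavy if $D_B(I)>K$, and light otherwise. Heavy intervals have length at most
$\mu_B(\HH)/K$. Let $\cA_1$ consist of the maximal intervals with $D_B(I)>2K$.

Suppose that $\cA_n$ has been defined and consists of disjoint heavy intervals. Among the
intervals that are contained in a member of $\cA_n$ and have a light child, let $\cE_n$ be the
maximal ones. Each $E\in\cE_n$ is heavy, since either $E\in\cA_n$ or the parent of $E$ has no
light child. The squares over the maximal light subintervals of $E$ have total $\mu_B$-measure at
most $K|E|<\mu_B(Q(E))$. So we can choose a zero $p_E\in Q(E)$ outside all of them, and then every
member of $\cC(E)$ is heavy. Finally, let $\cA_{n+1}$ consist of the maximal intervals $I$ such
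that
\[
D_B(I)>2K,\qquad\text{and}\qquad I\subset E,\ \ I\notin\cC(E)\ \text{ for some }E\in\cE_n .
\]
Put $\cA=\bigcup\cA_n$ and $\cE=\bigcup\cE_n$. Since $E\in\cC(E)$, each member of $\cA_{n+1}$ is
strictly contained in a member of $\cE_n$. In particular, both unions are disjoint, and the
lengths in $\cA_n$ tend to $0$ uniformly as $n\to\infty$.

Different chains of the same generation lie in disjoint intervals. If $E\in\cE_n$, then $p_E$ is
in none of the squares $Q(A)$ with $A\in\cA_{n+1}$, so $\cC(E)$ shares no interval with a chain of
a later generation. This proves (1).

Let $L$ be a light child of $E\in\cE_n$. The members of $\cA_{n+1}$ that meet $L$ are contained in
$L$, and their total length is at most $\mu_B(Q(L))/(2K)\le|L|/2$. So $\cA_{n+1}$, and with it
$\cE_{n+1}$, covers at most $3/4$ of $E$. Iterating this inside each maximal member of $\cE$
contained in a given interval $I$, we get
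\[
\sum_{E\in\cE,\,E\subset I}|E|\le4|I| .
\]
The lengths in $\cC(E)$ add up to at most $2|E|$, so the chains with $E\subset I$ contribute at
most $8|I|$ to the sum in (2). Any other chain that contributes has $I$ as a member. By (1) there
is at most one such chain, and it contributes at most $2|I|$. This proves (2).

For (3), we first check that $\cE_n$ covers almost all of each $A\in\cA_n$. If $x\in A$ is not
covered, then no interval $I$ with $x\in I\subset A$ has a light child, so all these intervals are
heavy. But the heavy intervals of length $\ell$ have total length at most
$\mu_B(\{\Im z\le\ell\})/K$, which tends to $0$ with $\ell$.

Now consider the contribution of $\cE_n$ and $\cA_n$ to $S(I)$. If $I$ is not strictly contained
in a member of $\cA_n$, the two sums are equal, by the covering property. If $I$ is strictly
contained in a member of $\cE_n$, both sums are empty. In the remaining case the first sum is
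$|I|$ and the second is empty, so the contribution is $1$. Hence $S(I)$ is a nonnegative integer.

Suppose that $I\notin\cA\cup\cC$ and $D_B(I)>2K$. Then $I$ is contained in a member of $\cA_1$.
Let $n$ be the largest index such that $I$ is contained in a member of $\cA_n$. The inclusion is
strict because $I\notin\cA$. Moreover, $I$ is contained in no member of $\cE_n$, for otherwise, as
$I\notin\cC$, it would be contained in a member of $\cA_{n+1}$. So generation $n$ contributes $1$
to $S(I)$.
\end{proof}

\begin{theo}[Nicolau and Su\'arez]\label{main}
For every inner function $u$ there are a CNBP $b$ and a function $h\in(\Hi)^{-1}$ such that $u$
and $bh$ are joined by a polygonal path in $\inni$.
\end{theo}

\begin{proof}
By Frostman's theorem and \eqref{seg}, we may suppose that $u$ is a Blaschke product in $\D$.
Split it into two factors, whose zeros lie in $\{\Re z\ge0\}$ and $\{\Re z<0\}$ respectively.
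Since $\cni$ is closed under products, it suffices to treat each factor. A conformal map of $\D$
onto $\HH$ sending $-1$ (respectively $1$) to $\infty$ turns the factor into a Blaschke product
$B$ with bounded zero set. The Blaschke condition then says that $\mu_B(\HH)<\infty$.

The points $\tau_I(i)$, where $I$ runs over all dyadic intervals, are at mutual hyperbolic
distances at least $\log2$. Let $M=M(\log2,10)$ be given by (B), and fix absolute constants
\[
K>10\ \text{ with }\ Me^{-2(K-10)/9}<1,\qquad m=4K,\qquad a=e^{-6\pi K}.
\]
Apply Lemma~\ref{stop}, and consider Blaschke products with the following simple zeros:
\begin{align*}
Z(P)&=\{\tau_I(i):I\in\cC\}, & Z(b_0)&=\{p_E:E\in\cE\},\\
Z(b_1)&=\{\tau_E(im):E\in\cE\}, & Z(b_2)&=\{\tau_A(im):A\in\cA\}.
\end{align*}
For $s>0$, the point $\tau_J(is)$ lies in $I\times[0,s|I|]$ if and only if $J\subset I$. Since
$\cE\subset\cC$ and $S\ge0$, property (2) gives $\|\mu_P\|_c\le10$ and
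$\|\mu_{b_1}\|_c,\|\mu_{b_2}\|_c\le10m$. So these three products exist and are CNBPs. In addition,
\begin{equation}\label{diff}
(\mu_{b_1}-\mu_{b_2})\big(I\times[0,m|I|]\big)=m\,S(I)\,|I| .
\end{equation}
Each chain $\cC(E)$ is a finite sequence $E=J_0\supset J_1\supset\dots\supset J_k$ of successive
children, with $\Re p_E\in J_k$ and $|J_k|/2<\Im p_E\le|J_k|$. Thus $p_E$ determines $J_k$, and by
(1) the points $p_E$ are distinct. Also, $p_E\in Q(I)$ implies $J_k\subset I$, so (2) gives
$\|\mu_{b_0}\|_c\le10$. Hence $B=b_0w$, where $w$ is a Blaschke product satisfying
\begin{equation}\label{dw}
D_B(I)-10\le D_w(I)\le D_B(I)\qquad\text{for every }I .
\end{equation}

\medskip
\noindent\emph{Step 1: $B\sim b_1wh$ for some $h\in(\Hi)^{-1}$.}
By (1), \eqref{dw} and \eqref{low} with $z=i$, we have $|w|\le e^{-2(K-10)/9}$ on $Z(P)$. So
\eqref{div} provides $g\in\Hi$ with $\|w-Pg\|_\infty<1$. Then $g\in\inni$ and $w\sim Pg$.

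For each chain $J_0\supset\dots\supset J_k$ as above, consider the list
\[
p_E,\ \ \tau_{J_k}(i),\ \ \tau_{J_{k-1}}(i),\ \dots,\ \tau_{J_0}(i),\ \ \tau_E(im).
\]
The hyperbolic distance between consecutive entries is bounded by an absolute constant $R$.
Deleting the last entry of every list leaves the zeros of $b_0P$, and deleting the first entry
leaves those of $b_1P$. Match each entry with the next one. Since $\|\mu_{b_0P}\|_c\le20$,
Lemma~\ref{move} gives $b_0P\sim b_1Ph$ with $h$ invertible. Therefore
\begin{equation}\label{route}
B=b_0w\ \sim\ b_0Pg\ \sim\ b_1Pgh\ \sim\ b_1wh .
\end{equation}

\medskip
\noindent\emph{Step 2: the function $F=b_1w-ab_2$ belongs to $\cni$.}
This will finish the proof, because \eqref{seg} gives $b_1w\sim F$, and hence $B\sim Fh$.

We know that $F\in\inni$. Suppose that its inner factor is not a CNBP. By Lemma~\ref{zero} there
are intervals $I_n$ with $F\circ\tau_{I_n}\to0$. Passing to a subsequence, we may assume that
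$v\circ\tau_{I_n}$ tends to a bounded analytic function $v^*$ for each $v\in\{w,b_1,b_2,P\}$. Then
$b_1^*w^*=ab_2^*$.

We now pass to smaller intervals in order to make the limits constant. By Fatou's theorem there
is $x\in(0,1)$ at which each of the four functions $v^*$ has a non-tangential limit $c(v)$, and
\begin{equation}\label{lim}
c(b_1)\,c(w)=a\,c(b_2).
\end{equation}
Let $L_j$ be the interval of length $2^{-j}$ that contains $x$. Then
$v^*\circ\tau_{L_j}\to c(v)$. The interval $T_j=\tau_{I_{n_j}}(L_j)$ is dyadic and
$\tau_{T_j}=\tau_{I_{n_j}}\circ\tau_{L_j}$. So, if the indices $n_j$ grow fast enough,
\[
v\circ\tau_{T_j}\to c(v)\qquad\text{for }v\in\{w,b_1,b_2,P\}.
\]

Since $P$ and $b_2$ are CNBPs, Lemma~\ref{zero} shows that $c(P)\ne0$ and $c(b_2)\neq0$. Hence
$P(\tau_{T_j}(i))$ and $b_2(\tau_{T_j}(im))$ are nonzero for large $j$, which implies that
$T_j\notin\cA\cup\cC$. By \eqref{lim}, $c(b_1)$ and $c(w)$ are also nonzero. Apply
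Lemma~\ref{const} to $w$ with $s=1$, and to $b_1$ and $b_2$ with $s=m$. In view of \eqref{diff}
and \eqref{lim},
\[
D_w(T_j)+m\,S(T_j)\ \longrightarrow\
\frac1{2\pi}\log\frac{|c(b_2)|}{|c(b_1)\,c(w)|}=\frac1{2\pi}\log\frac1a=3K .
\]
If $S(T_j)\ge1$, the left side is at least $m=4K$. If $S(T_j)=0$ and $j$ is large, it is at most
$2K$, by (3) and \eqref{dw}. This contradiction shows that $F\in\cni$.
\end{proof}

\begin{rema}\label{count}
{\rm
The number of segments is bounded by an absolute constant. Let $N_0$ be the bound given by
Lemma~\ref{move} for $C=20$ and the absolute constant $R$ of Step 1. Frostman's theorem costs one
segment. For each of the two factors, \eqref{route} costs at most $N_0+2$ segments and Step 2
costs one. The total is at most $2N_0+7$.}
\end{rema}

\begin{thebibliography}{99}

\bibitem{bis} C. J. Bishop, \emph{Bounded functions in the little Bloch space}, Pacific J. Math.
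\textbf{142} (1990), 209--225.

\bibitem{int} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer.
J. Math. \textbf{80} (1958), 921--930.

\bibitem{cor} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona
problem}, Ann. of Math. (2) \textbf{76} (1962), 547--559.

\bibitem{gar} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Graduate
Texts in Mathematics 236, Springer, New York, 2007.

\bibitem{gn} J. B. Garnett and A. Nicolau, \emph{Interpolating Blaschke products generate
$H^\infty$}, Pacific J. Math. \textbf{173} (1996), 501--510.

\bibitem{mn} R. Mortini and A. Nicolau, \emph{Frostman shifts of inner functions}, J. Anal. Math.
\textbf{92} (2004), 285--326.

\bibitem{nes} V. Nestoridis, \emph{Inner functions: invariant connected components}, Pacific J.
Math. \textbf{83} (1979), 473--480.

\bibitem{ns} A. Nicolau and D. Su\'arez, \emph{Paths of inner-related functions}, J. Funct. Anal.
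\textbf{262} (2012), 3749--3774. Statement numbers refer to the December 2010 version,
arXiv:1012.4644.

\bibitem{nik} N. K. Nikolskii, \emph{Treatise on the shift operator}, Springer, Berlin, 1986.

\bibitem{xh} Y. Xin and B. Hou, \emph{A note on connectedness of Blaschke products},
arXiv:2302.00830.

\end{thebibliography}

\end{document}
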